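# The information–energy capacity region of the Gaussian multiple access channel with feedback: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belhadj Amor, Perlaza, Krikidis and Poor stated a formula for the information–energy capacity region of the two-user Gaussian multiple access channel with feedback. We show that the formula is false. When all signal-to-noise ratios equal 1 and the energy rate is 4, it promises a sum rate of 0.807 bits, while the true maximum is 0.694 bits. The formula becomes correct once one inequality is imposed on its parameters. We give a short, self-contained proof of the corrected theorem for all channel parameters. Achievability uses one time-invariant linear recursion with at most three scalar states. The converse uses one monotone change of variable on the real line.

## 1. Introduction

### The model

We use the model of [1], with inputs scaled to unit power and rates in nats. At time $t$, user $i\in\{1,2\}$ sends a real number $\xi_{it}$. The receiver and the energy harvester observe, respectively,

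$$Y_t=X_{1t}+X_{2t}+Z_t,\qquad \tilde Y_t=\sqrt{T_1}\,\xi_{1t}+\sqrt{T_2}\,\xi_{2t}+Q_t,$$

where $X_{it}=\sqrt{S_i}\,\xi_{it}$. The constants $S_i,T_i\ge0$ are called $\mathrm{SNR}_{1i},\mathrm{SNR}_{2i}$ in [1]. The pairs $(Z_t,Q_t)$ are i.i.d., with standard normal marginals and an arbitrary joint law.

The messages $M_i$ are uniform on $\lfloor e^{nR_i}\rfloor$ values. A random index $\Omega$ is known to both users and the receiver. The two messages, $\Omega$ and the noise sequence are mutually independent. The input $\xi_{it}$ is a function of $(M_i,\Omega,Y^{t-1})$, subject to $\sum_{t=1}^n\mathbb E\xi_{it}^2\le n$.

A triple $(R_1,R_2,B)$ is *achievable* if some sequence of codes has vanishing average error probability and satisfies

$$\mathbb P\Big(\frac1n\sum_{t=1}^n\tilde Y_t^2<B-\epsilon\Big)\to0\quad\text{for every }\epsilon>0.$$

The capacity region $\mathcal E_b$ is the closure of the set of achievable triples with $B\ge b$.

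### The published statement

Put $C(x)=\frac12\log(1+x)$ and $\mathcal B(r)=1+T_1+T_2+2r\sqrt{T_1T_2}$. For parameters $(\rho,\beta_1,\beta_2)\in[0,1]^3$, let

$$v_i=\beta_iS_i(1-\rho^2),\qquad s=\beta_1S_1+\beta_2S_2+2\rho\sqrt{\beta_1\beta_2S_1S_2},$$

$$\bar\rho=\rho\sqrt{\beta_1\beta_2}+\sqrt{(1-\beta_1)(1-\beta_2)}.$$

The main theorem of [1], Theorem 1 there, asserts that $\mathcal E_b$ is the union, over all parameters, of the sets

$$0\le R_i\le C(v_i)\ \ (i=1,2),\qquad R_1+R_2\le C(s),\qquad b\le B\le\mathcal B(\bar\rho).\tag{1}$$

**This assertion is false, so it cannot be proved as stated.** We disprove it and determine the exact region in the same model.

### Results

Call the parameters *balanced* if

$$1+s\le(1+v_1)(1+v_2).\tag{2}$$

**Theorem A.** *For all $S_1,S_2,T_1,T_2\ge0$ and $0\le b\le\mathcal B(1)$, the region $\mathcal E_b$ is the union of the sets (1) over balanced parameters.*

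**Theorem B.** *Let $S_1,S_2,T_1,T_2>0$. Let $\rho^*\in(0,1)$ be the unique $\rho$ that gives equality in (2) when $\beta_1=\beta_2=1$.*

1. *The published region agrees with $\mathcal E_b$ at every energy level $B\le\mathcal B(\rho^*)$.*
2. *For every $r\in(\rho^*,1)$ with $\mathcal B(r)\ge b$, the triple*
$$\big(C(S_1(1-r^2)),\ C(S_2(1-r^2)),\ \mathcal B(r)\big)$$
*lies in the published region but not in $\mathcal E_b$.*

The error in [1] is in the last step of Appendix A.1. For $\rho>\rho^*$, that step passes to new power fractions $\beta_i'$ and obtains the rates $C(\beta_i'S_i(1-\rho^2))$. The theorem requires these rates without the factors $\beta_i'$.

The companion result without feedback, Theorem 2 of [1], is correct. Section 6 gives a short proof.

### Previous work and what is new

Without an energy requirement, the region is due to Ozarow [2]. His proof combines a two-user Schalkwijk–Kailath scheme [3] with a superposed non-feedback code. The proof in [1] follows his and adds power splitting. It uses an initialization phase, recursive MMSE estimation, a random codebook, successive cancellation and time sharing. I know of no other proof of the statement in [1], and of no earlier correction.

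Our achievability proof needs none of those five ingredients. Diagonal linear feedback recursions and their analysis by all-pass filters are known [4–7]. The new step is to give one user two streams with growth factors of opposite signs. Tuning one parameter then reaches every point that is needed. Ozarow's theorem is not assumed; it follows as a special case.

Condition (2) is the Gaussian form of the dependence balance condition of Hekstra and Willems [8], applied to this channel in [9, 10]. Sula, Gastpar and Kramer [10] note that it restricts Gaussian inputs to $\rho\le\rho^*$. They also prove Gaussian optimality for a sum-rate Lagrangian, using the Geng–Nair doubling method and the existence of an optimizer.

Our converse needs a weighted inequality of the same type, Lemma 1 below. We prove it directly, with no compactness or central limit argument. The use of monotone transport follows Talagrand [11] and Rioul [12].

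The proofs of Theorems A and B use only textbook tools, such as Fano's inequality, Gaussian maximum entropy and Parseval's identity.

## 2. A family of covariance matrices

For a positive definite $2\times2$ matrix $K$, put

$$v_1(K)=\frac{\det K}{K_{22}},\qquad v_2(K)=\frac{\det K}{K_{11}},\qquad s(K)=K_{11}+K_{22}+2K_{12}.$$

These are the quantities of Section 1 when $K$ has diagonal entries $\beta_iS_i$ and correlation coefficient $\rho$. Call $K$ balanced if (2) holds.

Fix $a_1,a_2>1$. For $c\ge0$, let $K_c$ be the covariance matrix of a centered pair $(X_1,X_2)$ with

$$X_1=cX_2+N,\quad \mathbb E[NX_2]=0,\quad \mathbb EN^2=a_1^2-1,\quad (1+c)^2\,\mathbb EX_2^2=a_1^2(a_2^2-1).\tag{3}$$

For this matrix,

$$1+v_1=a_1^2,\qquad 1+s=a_1^2a_2^2,\qquad \frac1{v_2}=\frac{c^2}{a_1^2-1}+\frac{(1+c)^2}{a_1^2(a_2^2-1)}.$$

Every positive definite $K$ with $K_{12}\ge0$ has this form, with $c=K_{12}/K_{22}$ and suitable $a_1,a_2>1$.

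Define

$$\kappa=\frac{a_1a_2+1}{a_1+a_2}>1,\qquad c_i=\frac{a_i}{\kappa}-1=\frac{a_i^2-1}{a_1a_2+1}.$$

Then $1-c_1c_2=\kappa^{-2}$. The matrix $K^*=K_{c_1}$ has entries

$$K^*_{ii}=\kappa^2(a_i^2-1),\qquad K^*_{12}=c_1K^*_{22}=c_2K^*_{11}.\tag{4}$$

These formulas are symmetric in the two users, so $1+v_2(K^*)=a_2^2$. Since $v_2(K_c)$ strictly decreases in $c$,

$$K_c\text{ is balanced}\iff 1+v_2(K_c)\ge a_2^2\iff c\le c_1.\tag{5}$$

## 3. Achievability

Let $(R_1,R_2,B)$ satisfy (1) with balanced parameters. Assume for now that $\beta_1S_1,\beta_2S_2>0$.

Increasing $\rho$ increases $s$ and $\bar\rho$, and (2) fails at $\rho=1$. Increase $\rho$ until (2), or one of the bounds $R_i\le C(v_i)$, holds with equality. After exchanging the users if necessary,

$$R_1\le C(v_1),\qquad R_2\le C(s)-C(v_1).$$

The matrix associated with the parameters is therefore some $K_c$, with $0\le c\le c_1$ and $R_i\le\log a_i$. We build a code with limiting input covariance $K_c$ that supports all rates below $(\log a_1,\log a_2)$.

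### The recursion

For real $\lambda$ with $|\lambda|>1$, put

$$\alpha_\lambda(z)=\frac{1-\lambda z}{1-z/\lambda},$$

and put $\alpha_{\pm1}=1$. This function is analytic on the closed unit disc, equals $1$ at $0$, and has modulus $|\lambda|$ on the unit circle.

Take distinct reals $\lambda_j$ with $|\lambda_j|>1$, one for each *stream*, and let $A=\prod_j\alpha_{\lambda_j}$. The function $1-1/A$ has only simple poles, is bounded at infinity, and vanishes at $0$. Partial fractions therefore give real numbers $k_j$ with

$$1-\frac1{A(z)}=\sum_j\frac{k_jz}{1-\lambda_jz}.\tag{6}$$

Stream $j$ encodes its message as one of equally spaced points $\theta_j\in[0,1]$ and runs the recursion

$$U_{j,1}=\theta_j,\qquad U_{j,t+1}=\lambda_jU_{j,t}+k_jY_t.\tag{7}$$

Each user's signal $X_{it}$ is the sum of that user's streams, so $Y_t=\sum_jU_{j,t}+Z_t$.

In vector form, $U_{t+1}=PU_t+kZ_t$, where $P=\operatorname{diag}(\lambda_j)+k\mathbf 1^{\mathsf T}$. By (6),

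$$\det(\mathrm{Id}-zP)=\Big(1-\sum_j\frac{k_jz}{1-\lambda_jz}\Big)\prod_j(1-\lambda_jz)=\prod_j(1-z/\lambda_j).$$

So $P$ has eigenvalues $1/\lambda_j$, and $\mathbb EU_{j,t}^2$ is bounded uniformly in time and in the messages.

By (7), $U_{j,n+1}-\lambda_j^n\theta_j$ is a function of $Y^n$. The receiver thus knows $\theta_j$ up to the error $\lambda_j^{-n}U_{j,n+1}$. By Chebyshev's inequality, stream $j$ supports every rate below $\log|\lambda_j|$.

### Choosing the streams

Give user 2 one stream, with factor $-a_2$. Give user 1 two streams, with factors $a_1/u$ and $-u$, where $u\in[1,a_1]$ is to be chosen. The rates of user $i$'s streams add up to $\log a_i$. Write

$$A_1=\alpha_{a_1/u}\,\alpha_{-u},\qquad A_2=\alpha_{-a_2},\qquad z_0=-1/a_2.$$

The number $A_1(z_0)$ is continuous in $u$. Its values at $u=1$ and $u=a_1$ are, respectively,

$$\frac{1+a_1/a_2}{1+1/(a_1a_2)}=1+c_1\qquad\text{and}\qquad\frac{1-a_1/a_2}{1-1/(a_1a_2)}<1.$$

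Since $0\le c\le c_1$, we can choose $u\in[1,a_1)$ with

$$A_1(z_0)=1+c.\tag{8}$$

If $u=1$, omit the stream with factor $-1$. The factors are distinct, because $u=a_2$ would give $A_1(z_0)=0$.

### The covariance

Let $z$ denote the unit delay. Apart from a geometrically decaying term due to the $\theta_j$, equations (6) and (7) give

$$Y=AZ,\qquad U_j=F_jZ,\qquad F_j=\frac{k_jzA}{1-\lambda_jz},\qquad \sum_jF_j=A-1.$$

Let $F$ be the filter of user 2's stream. Both $F$ and $A-A_1$ are constant multiples of $zA_1/(1+z/a_2)$. At $z_0$, the function $A$ and all the other $F_j$ vanish, so $F(z_0)=-1$. By (8), it follows that $(1+c)F=A-A_1$. Hence, up to the decaying term,

$$(1+c)X_2=(A-A_1)Z,\qquad X_1-cX_2=(A_1-1)Z.$$

On the unit circle with normalized measure, $|A_i|=a_i$ and $\langle A_i,1\rangle=\langle A,1\rangle=1$. Therefore

$$\|A_1-1\|^2=a_1^2-1,\qquad \|A-A_1\|^2=a_1^2(a_2^2-1),$$

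$$\langle A-A_1,A_1-1\rangle=a_1^2\langle A_2-1,1\rangle-\langle A-A_1,1\rangle=0.$$

By Parseval's identity, these are the relations (3). The limiting input covariance is $K_c$.

### Power and energy

User $i$ now adds the constant $\sqrt{1-\beta_i}$ to $\xi_{it}$. All terminals subtract its known contribution from $Y_t$, so the code is unaffected.

The moments converge geometrically and uniformly in the messages, with $\mathbb E\xi_{it}^2\to1$ and $\mathbb E\xi_{1t}\xi_{2t}\to\bar\rho$. Thus $\sum_t\mathbb E\xi_{it}^2\le n+O(1)$. Appending $O(1)$ silent channel uses meets the power constraint.

Write $\tilde Y_t=L_t+Q_t$. Given the messages, $(L_t)$ is Gaussian, with bounded means and with covariances $O(\gamma^{|t-t'|})$ for some $\gamma<1$. Hence also $\operatorname{Cov}(L_t^2,L_{t'}^2)=O(\gamma^{|t-t'|})$, and $\frac1n\sum_tL_t^2\to\mathcal B(\bar\rho)-1$ in probability.

The products $L_tQ_t$ are centered and uncorrelated, with bounded variances, because $Q_t$ is independent of the messages and all earlier noise. Finally, $\frac1n\sum_tQ_t^2\to1$. Thus $\frac1n\sum_t\tilde Y_t^2\to\mathcal B(\bar\rho)\ge B$ in probability, and $(R_1,R_2,B)\in\mathcal E_b$.

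### Degenerate parameters

If $\beta_1S_1=\beta_2S_2=0$, both rates are zero, and the inputs $\xi_{it}=1$ deliver energy $\mathcal B(1)$.

Suppose exactly one of the two vanishes, say $\beta_2S_2$. Then $R_2=0$, and (2) forces $\rho=0$. We may take $\beta_2=0$, which does not decrease $\bar\rho$. Use the same construction with a single stream for user 1, with $\lambda=\sqrt{1+\beta_1S_1}$. Its power is $\|\alpha_\lambda-1\|^2=\beta_1S_1$, as required. ∎

## 4. Converse

The union in Theorem A is closed, since the balanced parameters form a compact set. It therefore suffices to consider an achievable triple and a sequence of codes for it.

### 4.1 The published outer bound

Let $J$ be an independent, uniformly distributed time. Put $W=(J,\Omega,Y^{J-1})$, and write $\xi_i,X_i,Y,Z$ for the variables at time $J$. Then $Z$ is independent of $(W,\xi_1,\xi_2)$. Define

$$I_0=h(Y|W)-h(Z),\quad I_1=h(Y|\xi_2,W)-h(Z),\quad I_2=h(Y|\xi_1,W)-h(Z).$$

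The chain rule gives $nI_0=I(M_1,M_2;Y^n|\Omega)$ and $nI_1\ge I(M_1;Y^n|M_2,\Omega)$, and likewise for $I_2$. By Fano's inequality and the bound $I(M_1,M_2;Y^n|\Omega)\le n(R_1+R_2)$,

$$I_1\ge R_1-o(1),\qquad I_2\ge R_2-o(1),\qquad I_0=R_1+R_2+o(1).\tag{9}$$

Pass to a subsequence on which $\mathbb E\xi_1\xi_2\to r\in[-1,1]$. The power constraints give, for all real $w_1,w_2$,

$$\mathbb E(w_1\xi_1+w_2\xi_2)^2\le w_1^2+w_2^2+2rw_1w_2+o(1).\tag{10}$$

Gaussian maximum entropy gives

$$I_1\le C\big(S_1\mathbb E(\xi_1-r\xi_2)^2\big),\qquad I_0\le C\big(\mathbb E(X_1+X_2)^2\big),$$

and the symmetric bound on $I_2$. Markov's inequality gives $B\le\liminf\frac1n\sum_t\mathbb E\tilde Y_t^2$. Applying (10) to each bound yields

$$R_i\le C(S_i(1-r^2)),\quad R_1+R_2\le C\big(S_1+S_2+2r\sqrt{S_1S_2}\big),\quad B\le\mathcal B(r).\tag{11}$$

Thus (1) holds with parameters $(\max\{r,0\},1,1)$. This proves the entire converse half of the statement in [1].

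So far we have not used the *upper* bound on $I_0$ in (9), which says that the receiver cannot learn more than the messages contain. That bound is the source of condition (2).

### 4.2 An extremal inequality

Fix $a_1,a_2>1$ and $\tau\in(c_1,1/c_2)$. Put

$$p_1=\frac1{1+\tau},\qquad p_2=\frac{\tau}{1+\tau},\qquad g=\frac1{a_1a_2},$$

and define $q_i$ by $p_i+q_ig=\kappa/a_i$. Since $\kappa/a_i=1/(1+c_i)$, the range of $\tau$ gives $q_i>0$. Since $\kappa/a_1+\kappa/a_2=1+g$, we have

$$p_1+p_2=q_1+q_2=1.$$

**Lemma 1.** *Let $X_1,X_2$ have finite second moments, let $Z\sim\mathcal N(0,1)$ be independent of $(X_1,X_2)$, and put $Y=X_1+X_2+Z$ and $D=p_1X_1-p_2X_2$. The functional*

$$\mathcal L=\frac{\mathbb ED^2}{2q_1q_2}+h(Y)-\frac{\kappa^2}{q_1}h(Y|X_2)-\frac{\kappa^2}{q_2}h(Y|X_1)$$

*is minimized by $(X_1,X_2)\sim\mathcal N(0,K^*)$.*

*Proof.* Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Let $F_Y$ be the distribution function of $Y$, and let $\psi=\Phi^{-1}\circ F_Y$. Then $G=\psi(Y)$ is standard normal.

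We first show that $0<\psi'\le1$, an elementary instance of Caffarelli's contraction principle [13]. The function $\Gamma=\varphi\circ\Phi^{-1}$ is concave, since $\Gamma'=-\Phi^{-1}$. As $F_Y(y)=\mathbb E\,\Phi(y-X_1-X_2)$, Jensen's inequality gives

$$0<F_Y'(y)=\mathbb E\,\Gamma\big(\Phi(y-X_1-X_2)\big)\le\Gamma(F_Y(y)).$$

The claim follows because $\psi'=F_Y'/\Gamma(F_Y)$.

Write $\eta=\psi'(Y)\in(0,1]$. Change of variables and Gaussian integration by parts give, respectively,

$$h(Y)=h(Z)-\mathbb E\log\eta,\qquad \mathbb E[ZG]=\mathbb E\eta.\tag{12}$$

Now consider

$$V_1=p_1Y+q_1G-X_2=p_1Z+q_1G+D,$$
$$V_2=p_2Y+q_2G-X_1=p_2Z+q_2G-D.$$

Expand the squares. We have $\mathbb E[ZD]=0$, and the terms in $\mathbb E[GD]$ cancel, so

$$\frac{\mathbb EV_1^2}{q_1}+\frac{\mathbb EV_2^2}{q_2}=\frac{\mathbb ED^2}{q_1q_2}+2\,\mathbb E\eta+1+\frac{p_1^2}{q_1}+\frac{p_2^2}{q_2}.\tag{13}$$

Given $X_{3-i}$, the variable $V_i$ is an increasing function of $Y$ with derivative $p_i+q_i\eta$. Change variables, then bound the entropy by the cross-entropy with $\mathcal N(0,\kappa^2)$:

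$$h(Y|X_{3-i})+\mathbb E\log(p_i+q_i\eta)=h(V_i|X_{3-i})\le\tfrac12\log(2\pi\kappa^2)+\frac{\mathbb EV_i^2}{2\kappa^2}.\tag{14}$$

Multiply (14) by $\kappa^2/q_i$, sum over $i$, and use (12) and (13). The result is

$$\mathcal L\ge\ell+\mathbb Ef(\eta),\qquad f(x)=\sum_{i=1}^2\frac{\kappa^2}{q_i}\log(p_i+q_ix)-x-\log x,$$

where the constant $\ell$ does not depend on the law of $(X_1,X_2)$.

Differentiating,

$$f'(x)=(1+x)\left(\frac{\kappa^2}{(p_1+q_1x)(p_2+q_2x)}-\frac1x\right).$$

For $x>0$, this has the sign of the concave quadratic $\kappa^2x-(p_1+q_1x)(p_2+q_2x)$. The quadratic vanishes at $g$. It is positive at $1$, because $(p_1+q_1)(p_2+q_2)\le1<\kappa^2$. It is therefore negative on $(0,g)$ and positive on $(g,1]$. Hence $\mathcal L\ge\ell+f(g)$.

Finally, let $(X_1,X_2)\sim\mathcal N(0,K^*)$. Then $Y$ has variance $g^{-2}$, so $G=gY$ and $\eta=g$. By (3) with $1+c_1=a_1/\kappa$,

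$$V_1=\frac{\kappa}{a_1}Y-X_2=\frac{\kappa}{a_1}(N+Z).$$

This variable is $\mathcal N(0,\kappa^2)$ and independent of $X_2$. The symmetric statement holds for $V_2$. Thus (14) holds with equality, and $\mathcal L=\ell+f(g)$. ∎

Return to the codes, and suppose $R_1,R_2>0$. By (11), $S_1,S_2>0$ and $|r|<1$. Put

$$a_i=e^{R_i},\qquad \Sigma=\begin{pmatrix}S_1&r\sqrt{S_1S_2}\\ r\sqrt{S_1S_2}&S_2\end{pmatrix},\qquad \Delta=\Sigma-K^*.$$

Apply Lemma 1 conditionally on $W$ and average. For the Gaussian minimizer, the quantities $I_0,I_1,I_2$ equal $R_1+R_2,R_1,R_2$. Writing $\mathbb E^*$ for expectation under that law, we get

$$\frac{\mathbb ED^2-\mathbb E^*D^2}{2q_1q_2}\ \ge\ \sum_{i=1}^2\frac{\kappa^2}{q_i}(I_i-R_i)-(I_0-R_1-R_2)\ \ge\ -o(1),$$

by (9). Now use (10), and extend to the endpoints by continuity:

$$\Delta_{11}-2\tau\Delta_{12}+\tau^2\Delta_{22}\ge0\qquad\text{for }c_1\le\tau\le1/c_2.\tag{15}$$

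### 4.3 A counterexample

Let $S_1=S_2=S$ and $R_1=R_2=R>0$. Then $c_1=c_2<1$, so $\tau=1$ is allowed. By (4), $K^*_{11}-2K^*_{12}+K^*_{22}=e^{2R}-e^{-2R}$. Hence (15) reads

$$2S(1-r)\ge e^{2R}-e^{-2R}.\tag{16}$$

Take $S_1=S_2=T_1=T_2=1$ and $b\le4$. With parameters $(\frac12,1,1)$, the published region contains the triple

$$\big(\tfrac12\log\tfrac74,\ \tfrac12\log\tfrac74,\ 4\big).$$

If it were achievable, (11) would give $r\ge\frac12$, and (16) would give

$$1\ \ge\ \tfrac74-\tfrac47=\tfrac{33}{28},$$

which is false. By continuity, (11) and (15) also exclude all nearby triples. So this triple is not in $\mathcal E_b$.

### 4.4 End of the proof of Theorem A

If $(\max\{r,0\},1,1)$ is balanced, we are done by (11). Assume it is not. Then $r>0$, since (2) always holds when $\rho=0$.

If $R_2=0$, the balanced parameters $(0,1-r^2,0)$ satisfy (1). The case $R_1=0$ is symmetric. So assume $R_1,R_2>0$, and keep the notation of Section 4.2.

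We find a balanced matrix $K$ such that $\Sigma-K$ is positive semidefinite.

*Case 1: $c:=\Sigma_{12}/\Sigma_{22}\le c_1$.* Take $K=K_c$. The coordinates $(X_1-cX_2,X_2)$ diagonalize both $\Sigma$ and $K$. By (11), $v_i(\Sigma)\ge a_i^2-1$ for $i=1,2$. Since $\Sigma$ is not balanced,

$$(1+c)^2\Sigma_{22}=s(\Sigma)-v_1(\Sigma)>(1+v_1(\Sigma))\,v_2(\Sigma)\ge a_1^2(a_2^2-1).$$

Comparison with (3) gives $\Sigma\succeq K$.

*Case 2: $\Sigma_{12}/\Sigma_{11}\le c_2$.* Exchange the users in Case 1.

*Case 3: neither holds.* Take $K=K^*$. By (4), $\Delta_{12}>c_1\Delta_{22}$ and $\Delta_{12}>c_2\Delta_{11}$. Inequality (15) at $\tau=1/c_2$ gives

$$\Delta_{22}\ge2c_2\Delta_{12}-c_2^2\Delta_{11}>c_2\Delta_{12}>c_1c_2\Delta_{22}.$$

As $c_1c_2<1$, this shows that $\Delta_{22}>0$ and $c_1<\Delta_{12}/\Delta_{22}<1/c_2$. So the quadratic in (15) attains its global minimum at a point where it is nonnegative. Hence $\Sigma\succeq K$.

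In each case, Section 2 shows that $K$ is balanced, with

$$K_{12}\ge0,\qquad R_i\le C(v_i(K)),\qquad R_1+R_2=C(s(K)).$$

Let $\beta_i=K_{ii}/S_i\le1$, and let $\rho$ be the correlation coefficient of $K$. Since $\Sigma-K\succeq0$,

$$r\sqrt{S_1S_2}\le K_{12}+\sqrt{(S_1-K_{11})(S_2-K_{22})}=\bar\rho\sqrt{S_1S_2}.$$

Thus $B\le\mathcal B(r)\le\mathcal B(\bar\rho)$, and both (1) and (2) hold. ∎

## 5. Proof of Theorem B

Apply the Cauchy–Schwarz inequality to $(\rho\sqrt{\beta_1},\sqrt{1-\beta_1})$ and $(\sqrt{\beta_2},\sqrt{1-\beta_2})$, and then exchange the users. This gives

$$\beta_i(1-\rho^2)\le1-\bar\rho^2\qquad(i=1,2).\tag{17}$$

Also $\rho\sqrt{\beta_1\beta_2}\le\bar\rho$. So any triple satisfying (1) also satisfies it with parameters $(\bar\rho,1,1)$.

**Part 1.** If $\bar\rho\le\rho^*$, these parameters are balanced. If $\bar\rho>\rho^*$ and $B\le\mathcal B(\rho^*)$, use $(\rho^*,1,1)$ instead. This relaxes the individual rate bounds, and at $\rho^*$ they imply the sum bound.

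**Part 2.** The triple satisfies (1) with parameters $(r,1,1)$. The sum bound holds because (2) fails there.

Any parameters for which it satisfies (1) have $\bar\rho\ge r$ and $\beta_i(1-\rho^2)\ge1-r^2$. By (17), all these inequalities are equalities. Hence $\beta_1=\beta_2=:\beta$, and

$$\beta(1-\rho)=1-r,\qquad \beta(1-\rho^2)=1-r^2.$$

Dividing gives $\rho=r$ and $\beta=1$. These parameters are not balanced, so Theorem A excludes the triple. ∎

**Corollary.** *Let $S_1=S_2=S>0$, $T_1,T_2>0$ and $b=\mathcal B(r)$, where $\rho^*\le r\le1$. The maximum sum rate in $\mathcal E_b$ is $\operatorname{arsinh}(S(1-r))$.*

*Proof.* The region is symmetric in the rates by Theorem A, and convex by time sharing. The maximum is therefore attained with $R_1=R_2$, and (11) and (16) give the upper bound.

For attainment, take $\beta_1=\beta_2=\beta$, choose $\rho$ to give equality in (2), and let $R=C(v_1)$. The associated matrix is $K^*$, so $S(1-\bar\rho)=\beta S(1-\rho)=\sinh 2R$. As $\beta$ increases from $0$ to $1$, the value $\bar\rho$ moves continuously from $1$ to $\rho^*$. ∎

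Proposition 3 of [1] gives $\log(1+S(1-r^2))$ in this range. For $S=1$ and $r=\frac12$, that is $\log\frac74$, or 0.807 bits. The true value is $\log\frac{1+\sqrt5}2$, or 0.694 bits. In general, the second case of that proposition, and Theorem 3 of [1] which is derived from it, remain valid as upper bounds.

## 6. The case without feedback

**Proposition** ([1, Theorem 2]). *Without feedback, the capacity region is the union of the sets (1) with $\rho=0$.*

*Proof.* For the converse, note that $\xi_1$ and $\xi_2$ are now conditionally independent given $(J,\Omega)$. Put $m_i=\mathbb E[\xi_i|J,\Omega]$ and $\beta_i=1-\mathbb Em_i^2$. The variables $\xi_i-m_i$ are uncorrelated, with variances at most $\beta_i$. Moreover,

$$\mathbb E\xi_1\xi_2=\mathbb Em_1m_2\le\sqrt{(1-\beta_1)(1-\beta_2)}.$$

Pass to a subsequence on which the $\beta_i$ converge. Since $m_i$ is a function of $W$, Gaussian maximum entropy and (9) give the rate bounds. Markov's inequality gives the energy bound.

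For achievability, we use the classical coding theorem of Cover and Wyner [14]. It states that independent i.i.d. Gaussian codebooks with received powers $\beta_iS_i$ have vanishing mean error probability when $R_i<C(\beta_iS_i)$ and $R_1+R_2<C(\beta_1S_1+\beta_2S_2)$. A user with $\beta_iS_i=0$ sends no message.

Add the constants $\sqrt{1-\beta_i}$ to the inputs. Over the ensemble, the law of large numbers shows that the empirical energy tends in probability to $\mathcal B(\bar\rho)$, and each codebook's average power to $1$. Hence some deterministic sequence of codebooks has vanishing error and outage probabilities and powers $1+o(1)$. Appending $o(n)$ silent channel uses meets the power constraint. ∎
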